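# The Statistical Query Complexity of Manifold Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the randomized statistical query (SQ) complexity of estimating a $d$-dimensional $\mathcal C^k$ submanifold of $\mathbb R^n$ in Hausdorff distance. The best precision attainable with an adversarial $\mathrm{STAT}(\tau)$ oracle is of order $\tau^{k/d}$. For a precision $\varepsilon$ above this threshold, the complexity is $\Theta\big(\varepsilon^{-d/k}(1+n/\log(1/\tau))\big)$. The density only needs to be bounded from below. For $k=2$, this closes the gap between $\tau^{2/(d+1)}$ and $\tau^{2/d}$ left by Aamari and Knop, and removes all the logarithmic gaps in their query bounds.

## 1 Introduction

High-dimensional data are often modelled by a distribution whose support is a low-dimensional manifold. We consider a learner who must recover this manifold from adversarially perturbed averages, and ask how accurate and how numerous these averages must be.

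### 1.1 Context

**Geometric Inference from Samples.** From $s$ independent points, the minimax Hausdorff rate is $(\log s/s)^{2/d}$ for $\mathcal C^2$ manifolds [GPVW12, KZ15]. Local polynomials achieve $(\log s/s)^{k/d}$ for $\mathcal C^k$ manifolds [AL19].

**Statistical Queries.** The SQ model is due to Kearns [Ke98]. Aamari and Knop [AK] introduced it into manifold estimation, for $k=2$ and Lipschitz densities bounded above and below. Their deterministic algorithm reaches any precision $\varepsilon\gtrsim\tau^{2/(d+1)}$ with $O(n\log^6 n\cdot\varepsilon^{-d/2})$ queries. Their lower bounds are $\varepsilon\gtrsim\tau^{2/d}$ for the precision and $\Omega(n\varepsilon^{-d/2}/\log(1/\tau))$ for the number of queries. When the manifold is only known to lie in a given ball, their algorithm also needs $\tau$ to decrease with $n$.

To our knowledge, these are the best earlier bounds. The exponent of $\tau$, the case $k>2$, and the removal of the Lipschitz and upper bounds on the density are posed as open problems in [AK, Section 6].

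**Recovery from Few Measurements.** One additive measurement can reveal logarithmically many bits, as in coin weighing [ER63, Ki12]. On the other hand, an unknown real weight typically costs a full linear measurement [WV10]. Both effects appear in our formula. A related link between entropy and adversarially noisy nonlinear measurements is studied in [KNPU25].

### 1.2 Contribution

#### 1.2.1 Main Results

Let $\mathrm{rch}_{\min}$ and $f_{\min}$ be lower bounds on the reach and the density. Put
$$V=\frac1{f_{\min}\mathrm{rch}_{\min}^d},\qquad N=V\Big(\frac{\mathrm{rch}_{\min}}{\varepsilon}\Big)^{d/k}.$$
Let $Q$ be the least number of queries with which a randomized algorithm attains precision $\varepsilon$ with probability $2/3$. The constants below depend only on $d$, $k$ and the $\mathcal C^k$ bound. We assume $V\ge C$ and $\varepsilon\le c\,\mathrm{rch}_{\min}$.

- **[Fixed point model]** If $0\in M$ is known, then $Q=\infty$ for $\tau\ge C/N$, and
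$$Q\asymp N+\frac{nN}{\log(1/\tau)}\qquad\text{for all }0<\tau\le c/N.$$
In the latter range, a deterministic algorithm uses $O(nN)$ queries.
- **[Bounding ball model]** If $M\subseteq \mathrm B(0,R)$ is known, the same threshold holds, with no dependence on $n$ or $R$, and
$$Q\asymp N+\frac{n\,\big(N+\log(R/\mathrm{rch}_{\min})\big)}{\log(1/\tau)}.$$
Here the lower bounds assume that the ball has room for a sphere of volume of order $1/f_{\min}$.

#### 1.2.2 Propagation and Refinement

The loss in [AK] arises because normal displacements of size $h^2$ are measured on the scale $h$ of a whole neighbourhood. We measure them on their own scale. We first explore $M$ at constant resolution, by a variant of the propagation algorithm of [AK]. We then repeatedly subtract the current polynomial approximation, magnify the residual by $h^{-k}$, and estimate it with constant accuracy. This only requires $\tau\lesssim f_{\min}h^d$. Both stages rely on one routine, which we call *zoom*.

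#### 1.2.3 Statistical Query Algorithms for the Routines

Our deterministic zoom uses a sketch of a second moment matrix, as the tangent space routine of [AK] does. Our randomized zoom treats many regions at once. It isolates a tiny piece of $M$ in each region, combining isolation by hashing [VV86] with locality-sensitive grids [DIIM04]. It then locates all the pieces by sparse recovery. A single piece may weigh much less than $\tau$, but the oracle can corrupt only a few pieces at a time.

#### 1.2.4 Lower Bound Techniques

The tolerance threshold and the terms involving $n$ follow by extending the two-point and counting arguments of [AK] to $\mathcal C^k$. The term $N$ needs a new argument, since it persists as $\tau\to0$. We give $N$ bumps unknown weights, and compress every transcript to a basic solution of a linear program.

## 2 Preliminaries

### 2.1 Statistical Query Framework

A *query* is a Borel map $r:\mathbb R^n\to[-1,1]$. A $\mathrm{STAT}(\tau)$ oracle for $D$ may answer any number within $\tau$ of $\mathbb E_D r$. Both learner and oracle may be adaptive. Algorithms are measurable, know the model parameters, and have unlimited computing power. We write $\ell=\log(1/\tau)$.

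A set *tests positive* if the answer to its indicator exceeds $\tau$. A set of mass zero never does, and a set of mass greater than $2\tau$ always does.

**Lemma 2.1** ([FGV17]; see [AK, Lemma 2.1]). *If $F:\mathbb R^n\to\mathbb R^s$ satisfies $\|F\|\le1$, then $2s$ deterministic queries estimate $\mathbb E_DF$ with Euclidean error at most $C\tau$, where $C$ is universal.*

### 2.2 Manifold Regularity and Distributional Assumptions

From now on we rescale so that $\mathrm{rch}_{\min}=1$. Let $M\subset\mathbb R^n$ be a compact connected $\mathcal C^2$ submanifold without boundary, of dimension $1\le d<n$ and reach at least $1$. We use a standard consequence of the reach bound [Fe59, BLW19]. For each $p\in M$ there is a map $\phi_p:T_pM\cap\mathrm B(0,1/4)\to(T_pM)^\perp$ with
$$\phi_p(0)=0,\qquad d\phi_p(0)=0,\qquad\|d^2\phi_p\|\le2,$$
whose graph $\{p+u+\phi_p(u)\}$ lies in $M$ and contains $M\cap\mathrm B(p,1/4)$. Derivatives are measured in operator norm.

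**Definition 2.2.** Fix an integer $k\ge2$ and $\Lambda>0$. The model consists of the probability measures $D$ supported on such a manifold $M$ for which:

- $M$ is $\mathcal C^k$, and $\|d^i\phi_p\|\le\Lambda$ for all $p\in M$ and $3\le i\le k$;
- $D\ge\mathrm{vol}_M/V$.

The *fixed point model* also requires $0\in M$. The *bounding ball model* requires $M\subseteq\mathrm B(0,R)$, where $R\ge1$.

This form of smoothness follows [AL19, Di22]. For $k=2$, our models contain those of [AK]. We may assume $V\ge2$. Constants $c,C$ depend only on $d,k,\Lambda$, and on $H,\Gamma,\delta$ in statements that involve these.

Clearly $\mathrm{vol}(M)\le V$. By the graph description, Euclidean and geodesic balls of radius $t\le1/4$ centred on $M$ have volume $\asymp t^d$. Placing disjoint balls along a minimizing geodesic gives
$$\operatorname{diam}_{\rm geo}M\le C\,\mathrm{vol}(M),\qquad \mathrm{vol}\,\mathrm B_M(p,T)\ge c\min\{T,\mathrm{vol}(M)\}\quad(T\ge1).\tag{1}$$

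### 2.3 Windows

A compact set $\Sigma$ carrying a measure $\lambda$ is *$(H,K)$-regular* if $\lambda(\Sigma)\le K$ and
$$t^d/H\le\lambda(\mathrm B(y,t))\le Ht^d\qquad(y\in\Sigma,\ t\le1/4).$$
For $t\le t'\le1/8$, a $t$-separated subset of $\Sigma$ then has at most $C\lambda(\Sigma)t^{-d}$ points. At most $C(t'/t)^d$ of them lie in any ball of radius $t'$ centred on $\Sigma$.

For a standard Gaussian vector $g$, put $\operatorname{osc}_g(S)=\sup_{y,y'\in S}\langle g,y-y'\rangle$. The *width* of $S$ is $\mathbb E\operatorname{osc}_g(S)$. Dudley's inequality and Gaussian concentration [Ve18] give, for $a\ge1$,
$$\big(\mathbb E\operatorname{osc}_g(\Sigma\cap\mathrm B(y,t))^a\big)^{1/a}\le C_at\qquad(y\in\Sigma,\ t\le1/8).\tag{2}$$

**Definition 2.3.** A *window* is a Borel set $A\subseteq\mathbb R^n$ with a Borel map $Y:A\to\mathbb R^n$, both known to the learner. Its *trace* is $\Sigma=Y(M\cap A)$.

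A family of windows is *$(H,m)$-admissible* if every point of $M$ lies in at most $H$ of the sets $A$, and every trace lies in $\mathrm B(0,1)$ and is $(H,H)$-regular for a measure $\lambda$ with $Y_\#(D|_A)\ge m\lambda$.

A *zoom routine with accuracy $\delta\le1$* returns, for each window of such a family, a finite set within Hausdorff distance $\delta$ of its trace.

When working in a window, testing a set $S$ or taking its mass refers to $A\cap Y^{-1}(S)$.

## 3 Propagation and Refinement Algorithm

Let $r_0=r_0(d)$ be a small constant. A *seed* is a point within $r_0^2$ of $M$. The algorithm receives a nonempty finite set of seeds. The constant $C_*$ is fixed in Appendix A.

**Propagation.** Initialize the set $\mathcal O$ of *centres* to a maximal $(r_0/4)$-separated set of seeds. Repeat the following round.

1. Test the set $\{z:\operatorname{dist}(z,\mathcal O)>r_0/3\}$.
2. For all centres $x$ not yet visited, zoom on the windows $\big(\mathrm B(x,r_0),(\cdot-x)/r_0\big)$. Map the returned points back to the original coordinates.
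3. If the test was negative, stop. Otherwise add the returned points to $\mathcal O$ one by one, whenever this keeps $\mathcal O$ $(r_0/4)$-separated.

**Charts.** For $x\in\mathcal O$, choose a $d$-plane $T_x$ minimizing the largest distance to $x+T_x$ among the points returned for $x$. Let $Q_x\subset T_x$ be a centred cube of side $2r_0$, with the polynomial $\Pi_{Q_x}=0$. Write points as $x+u+z$, with $u\in T_x$ and $z\in T_x^\perp$.

**Refinement.** Suppose the current cubes $Q$ have side $h$, centres $u_Q$, and polynomials $\Pi_Q:T_x\to T_x^\perp$ of degree less than $k$. If $C_*h^k\le\varepsilon$, output
$$\hat M=\bigcup_{x,Q}\{x+u+\Pi_Q(u):u\in Q\}.$$
Otherwise zoom on the windows
$$A_Q=\{x+u+z:u\in Q,\ \|z\|\le r_0\},\qquad Y_Q=\frac1{\sqrt d+1}\Big(\frac{u-u_Q}h+\frac{z-\Pi_Q(u)}{C_*h^k}\Big).$$
Split each cube into $2^d$ children, fit a polynomial on each child as in Appendix A, and repeat.

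**Theorem 3.1.** *There are constants $H,\delta$ such that the following holds if $\varepsilon\le1$, $\tau\le c/N$ and the zoom routine has accuracy $\delta$. The algorithm terminates with $\mathrm{d_H}(M,\hat M)\le\varepsilon$. All its calls to the routine are on $(H,m)$-admissible families, as follows.*

1. *Propagation uses $m=r_0^d/V$, and at most $CV$ windows and $CV$ rounds in total. If every point of $M$ is within geodesic distance $T\ge1$ of the projection of a seed, there are at most $CT$ rounds.*
2. *Refinement at side $h$ uses $m=h^d/V$ and at most $C/m$ windows. The sum of $1/m$ over all levels is at most $CN$.*

## 4 Geometric Routines with Statistical Queries

### 4.1 Zoom

In both theorems, the family is $(H,m)$-admissible with $P$ windows, and $\tau\le cm$.

**Theorem 4.1.** *There is a deterministic zoom routine making at most $CnP$ queries.*

**Theorem 4.2.** *There is a randomized zoom routine that is always correct and makes at most $C\,\mathsf q(P)$ queries in expectation, where*
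$$\mathsf q(P)=P\Big(1+\frac n{\log(\sqrt P\,m/\tau)}\Big).$$

### 4.2 Seed Points

The randomized zoom is most efficient on large families, so we start the propagation from many places. Put $\gamma=1/(8d+12)$ and $T=V^{1-\gamma/2}$.

**Theorem 4.3.** *In the bounding ball model, let $\tau\le c/V$. A randomized algorithm making at most $C(V+n(V+\log R)/\ell)$ queries returns a possibly empty set of seeds. With probability at least $c$, this set is nonempty and, if $\tau>V^{-2}$, every point of $M$ is within geodesic distance $CT$ of the projection of a seed.*

## 5 Manifold Estimation with Statistical Queries

Recall that $N=V\varepsilon^{-d/k}$.

### 5.1 Fixed Point Model

**Theorem 5.1.** *Let $\varepsilon\le1$ and $\tau\le c/N$. Precision $\varepsilon$ is attained by a deterministic algorithm with at most $CnN$ queries. It is also attained by an always correct randomized algorithm with at most $C(N+nN/\ell)$ queries in expectation.*

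By Markov's inequality, truncating the second algorithm gives the upper bound on $Q$. The next two results show that the tolerance and the number of queries are both optimal.

**Theorem 5.2.** *Let $V\ge C$, $\varepsilon\le c$ and $\tau\ge C/N$. No algorithm attains precision $\varepsilon$ with probability greater than $1/2$, whatever its number of queries.*

**Theorem 5.3.** *Let $V\ge C$, $\varepsilon\le c$ and $0<\tau\le1/2$. An algorithm attaining precision $\varepsilon$ with probability at least $1/2$ needs at least $c(N+nN/\ell)$ queries. This remains true if $D$ is known to have a density bounded by $16/V$.*

### 5.2 Bounding Ball Model

**Theorem 5.4.** *Let $\varepsilon\le1$ and $\tau\le c/N$. An always correct randomized algorithm attains precision $\varepsilon$ with at most $C(N+n(N+\log R)/\ell)$ queries in expectation. If also $\tau\le cV^{-1}(n\log 2R)^{-d/2}$, a deterministic algorithm does so with $Cn(N+\log R)$ queries.*

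The extra condition for the deterministic algorithm is the one already required in [AK, Theorem 5.4].

**Theorem 5.5.** *If $R\ge CV^{1/d}$, Theorems 5.2 and 5.3 hold in the bounding ball model, the latter with the bound $c(N+n(N+\log R)/\ell)$.*

**Remark 5.6.** For $k=2$ and $\varepsilon\le c$, the centres and directions of the affine pieces of $\hat M$ are $Ch^2$-close to $M$, $Ch$-dense and $Ch$-close to tangent. The reconstruction theorem of [AL18], in the form [AK, Theorem 2.1], turns them into a triangulation isotopic to $M$ with error $C\varepsilon$. No further query is needed.

## 6 Further Directions

We have not determined the deterministic complexity. In the fixed point model it lies within a factor $O(\min\{n,\ell\})$ of the randomized one. In the bounding ball model, our tolerance is independent of $n$ only for randomized algorithms. The randomized routines use exhaustive search, so we make no claim on running time, and we have not tracked the dependence on $d$. Finally, the lower bound $\Omega(N)$ uses discontinuous densities, and we do not know whether it holds for Lipschitz ones when $\ell\gg n$.

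## A Proofs of the Properties of Propagation and Refinement

*Proof of Theorem 3.1.* We take $\delta\le r_0$, so that all centres are within $r_0^2$ of $M$.

**The propagation windows are admissible.** Let $x$ be a centre and $p$ its projection on $M$. The set $M\cap\mathrm B(x,r_0)$ is the graph of $\phi_p$ over
$$\Omega=\{u:\|u\|^2+\|\phi_p(u)-(x-p)\|^2\le r_0^2\}.$$
For small $r_0$, the function on the left is convex on $\mathrm B(0,r_0)$. Hence $\Omega$ is convex, and it lies between $\mathrm B(0,r_0/2)$ and $\mathrm B(0,r_0)$. The trace is a bi-Lipschitz image of $\Omega/r_0$. We take for $\lambda$ the image of Lebesgue measure, and $m=r_0^d/V$.

The projections of the centres are $(r_0/5)$-separated. So there are at most $CV$ centres, and the balls $\mathrm B(x,(\sqrt d+1)r_0)$ have bounded overlap on $M$.

**Propagation covers $M$.** Let $M_t$ be the set of points of $M$ within $r_0/3$ of a centre after $t$ rounds. Initially it contains the projections of all seeds.

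Suppose round $t+1$ is not the last. Let $p\in M_t$, and let $p'\in M$ satisfy $\|p-p'\|\le r_0/2$. Then $p'$ lies in a window visited by round $t+1$, so some returned point is within $r_0^2$ of $p'$. After step 3, that point is within $r_0/4$ of a centre. Thus $p'\in M_{t+1}$.

Once $M_t=M$, the test is negative. This gives the bound $CT$ on the number of rounds, and the bound $CV$ follows by (1). Conversely, if some $p\in M$ is farther than $r_0/2$ from $\mathcal O$, the tested set contains $\mathrm B(p,r_0/6)$ and tests positive. So the visited balls cover $M$ at termination.

**Charts.** The points returned for $x$ are within $3r_0^2$ of $x+T_pM$. Hence $M\cap\mathrm B(x,r_0)$ is within $4r_0^2$ of $x+T_x$. Applying this to $p+u+\phi_p(u)$ with $\|u\|=r_0/2$ shows that the angle between $T_pM$ and $T_x$ has sine at most $12r_0$.

On $\mathrm B(0,1/20)$, the map $u\mapsto\pi_{T_x}(p+u+\phi_p(u)-x)$ therefore has differential within $1/5$ of a fixed isometry. It is a diffeomorphism onto a set containing $Q_x$. By the inverse function theorem and the chain rule, $M\cap A_{Q_x}$ is the graph of a map $\psi:Q_x\to T_x^\perp$, with $\|\psi\|\le r_0$ and derivatives up to order $k$ bounded by $C$. These graphs cover $M$.

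**Refinement.** There is a constant $C_0$ such that, on any subcube of side $h$, the Taylor remainder of $\psi$ of order $k$ is bounded by $C_0h^k$ and is $C_0h^{k-1}$-Lipschitz. Put $C_*=\max\{2C_0,\ r_0/(2r_0)^k\}$. We maintain the invariant
$$\sup_Q\|\psi-\Pi_Q\|\le C_*h^k,\tag{3}$$
which holds initially.

Under (3), the trace of $(A_Q,Y_Q)$ is, up to the factor $\sqrt d+1$, the graph of
$$g(w)=\frac{(\psi-\Pi_Q)(u_Q+hw)}{C_*h^k},\qquad w\in[-1/2,1/2]^d.$$
This map is the sum of a $1/2$-Lipschitz remainder and a polynomial of degree less than $k$ bounded by $3/2$. Apply the equivalence of norms on scalar polynomials to each linear functional of the latter. It follows that $g$ is $C$-Lipschitz, with $C$ independent of $n$. Taking for $\lambda$ the image of Lebesgue measure shows that the family is admissible with $m=h^d/V$. It has at most $CVh^{-d}$ members.

Given $w$, undo the factor $\sqrt d+1$ and select the returned point whose $T_x$-component is nearest to $w$. Its normal component is within $C\delta$ of $g(w)$. For $\delta$ small enough, this yields a known function $\hat\psi$ with
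$$\sup_Q\|\hat\psi-\psi\|\le C_*(h/2)^k/4.$$
On each child $Q'$, let $\Pi_{Q'}$ be a best uniform approximation to $\hat\psi$ of degree less than $k$. Then
$$\sup_{Q'}\|\psi-\Pi_{Q'}\|\le C_0(h/2)^k+2\cdot C_*(h/2)^k/4\le C_*(h/2)^k,$$
which is (3) at the next level.

At termination, (3) gives $\mathrm{d_H}(M,\hat M)\le\varepsilon$. We only zoom when $C_*h^k>\varepsilon$, so the geometric series $\sum Vh^{-d}$ is at most $CN$. ∎

## B Deterministic Zoom Routine

Put $\eta=\delta/4$ and $a_0=m\eta^d/H$. Every ball of radius $\eta$ centred on the trace $\Sigma$ has mass at least $a_0$, and we may assume $a_0>4\tau$.

**Lemma B.1 (Certification).** *Given a finite list of candidate points, one query per candidate and one further query suffice either to reject the list or to return a set within Hausdorff distance $\delta$ of $\Sigma$. The list is not rejected if every point of $\Sigma$ is within $3\eta$ of a candidate.*

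*Proof.* Keep a candidate $z$ if $\mathrm B(z,4\eta)$ tests positive. Kept points are within $4\eta$ of $\Sigma$, and all candidates within $3\eta$ of $\Sigma$ are kept.

Reject if the set of points farther than $3\eta$ from all kept points tests positive. This cannot happen under the stated condition. It does happen if some point of $\Sigma$ is farther than $4\eta$ from all kept points. ∎

We need a matrix sketch. For an $s\times n^2$ standard Gaussian matrix $G$ and a bounded set $\mathcal T\subset\mathbb R^{n^2}$, [LMPV17, Theorem 1.1] states that
$$\mathbb E\sup_{X\in\mathcal T}\big|\|GX\|-\sqrt s\|X\|\big|\le C\,\mathbb E\sup_{X\in\mathcal T}|\langle g,X\rangle|.$$
For the nuclear norm unit ball, the last expectation is at most $2\sqrt n$. So for each $\zeta\in(0,1)$ we can fix a linear map $\mathcal L$ into $\mathbb R^s$, with $s\le Cn/\zeta^2$, such that
$$\big|\|\mathcal LX\|-\|X\|_{\rm F}\big|\le\zeta\|X\|_*\qquad\text{for all }X\in\mathbb R^{n\times n}.\tag{4}$$

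*Proof of Theorem 4.1.* We treat each window separately and grow a subspace $E$, starting from $\{0\}$. Query the mass $a$ of $U=\{y:\operatorname{dist}(y,E)>\eta\}$, and call the answer $\hat a$.

If $\hat a\le a_0/2$, then $a<a_0$, so $\Sigma$ lies within $2\eta$ of $E$. Apply Lemma B.1 to an $\eta$-net of the unit ball of $E$, and stop.

Otherwise $a\ge a_0/4$. Let $v=\pi_{E^\perp}Y$ and $X=\mathbb E[vv^\top\mathbf 1_A\mathbf 1_{Y\in U}]$, so that $\operatorname{tr}X\le a$. Cover $\Sigma$ by $K_1\le C$ balls of radius $\eta/4$. One of them meets $U$ in mass at least $a/K_1$. On this intersection, $v$ has a component at least $\eta/2$ along a fixed unit vector. Hence
$$\|X\|_{\rm op}\ge\frac{a\eta^2}{4K_1}=:4a\xi^2.$$

Take $\zeta=\xi^2/6$ in (4). By Lemma 2.1, $Cn$ queries estimate $\mathcal LX$ within $C\tau$. Choose a positive semidefinite $\hat X$ that is consistent with this estimate, has range in $E^\perp$, and has trace at most $\hat a+\tau\le2a$. The matrix $X$ is one such choice. Since $\tau\le cm$, (4) gives
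$$\|\hat X-X\|_{\rm F}\le2C\tau+3a\zeta\le a\xi^2.$$
A top unit eigenvector $e$ of $\hat X$ thus lies in $E^\perp$ and satisfies $e^\top Xe\ge2a\xi^2$. So some $y\in\Sigma$ has $|\langle e,y\rangle|\ge\xi$. Add $e$ to $E$ and repeat.

Let $y_1,\dots,y_{K_2}$ be a $(\xi/2)$-net of $\Sigma$, with $K_2\le C$. The added vectors are orthonormal, and each satisfies $|\langle e,y_i\rangle|\ge\xi/2$ for some $i$. By Bessel's inequality there are at most $4K_2/\xi^2$ of them. Both the number of iterations and the size of the final net are therefore bounded. ∎

## C Randomized Zoom Routine

Throughout, $H\ge1$ and the integer $\Gamma\ge1$ are fixed, $\kappa$ exceeds a large constant, and $\rho=\kappa^{-2}$.

We use an elementary fact about a uniformly shifted grid of mesh $\sigma$ on the line. An interval of length $o$ is split with probability at most $o/\sigma$, and meets at most $1+o/\sigma$ cells in expectation.

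### C.1 Isolating a Piece

We say that a set $Z$ *isolates* $y\in\Sigma$ if
$$\Sigma\cap\mathrm B(y,\rho)\subseteq\Sigma\cap Z\subseteq\mathrm B(y,C_2\rho),$$
where the constant $C_2$ is chosen below.

**Lemma C.1.** *Let $1\le K\le\kappa^\Gamma$ and $\theta=c\rho^d/K$. There is a random Borel set $Z$ such that, for every $(H,K)$-regular pair $(\Sigma,\lambda)$:*

1. *$\Sigma$ is a union of $W\le C\lambda(\Sigma)\rho^{-d}$ pieces $\Sigma\cap\mathrm B(y_i,\rho)$ with $y_i\in\Sigma$. Each meets $Z$ with probability at most $2\theta$, and $16\theta W\le1$.*
2. *Each $y\in\Sigma$ is isolated with probability at least $\theta/8$.*
3. *For each Borel set $S\subseteq\Sigma$, some point of $S$ is isolated with probability at least $c\lambda(S)/K$.*

*Proof.* Let $G$ be an $a\times n$ standard Gaussian matrix, with $a=2(d+\Gamma+1)$. Partition $\mathbb R^n$ into the preimages under $G$ of the cells of a uniformly shifted grid of mesh $C_1\rho$. Retain each cell independently with probability $\theta$, and let $Z$ be the union of the retained cells.

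Let $(y_i)$ be a maximal $\rho$-separated subset of $\Sigma$. By (2), for large $C_1$, any set $\Sigma\cap\mathrm B(y,\rho)$ with $y\in\Sigma$ is split with probability at most $1/4$, and meets at most $2$ cells in expectation. This proves (1), for $c$ small enough.

Fix $y\in\Sigma$, and consider a piece with $t_i=\|y_i-y\|\ge\rho$. Put $s=\sqrt{\rho t_i}$. If the piece meets the cell of $y$, then either some row of $G$ oscillates by more than $s$ on it, or $\|G(y_i-y)\|_\infty\le(C_1+1)s$. By (2) and the bound on the Gaussian density, this has probability at most $C(\rho/t_i)^{a/2}$.

Sum over the pieces with $t_i>(C_2-1)\rho$, using dyadic shells up to a constant radius and the bound on $W$ beyond it. The total is at most
$$C/C_2+CK\rho^{a/2-d}\le C/C_2+C\rho\le1/4$$
for large $C_2$ and $\kappa$.

So, with probability at least $1/4$, three things hold together: $\Sigma\cap\mathrm B(y,\rho)$ lies in one cell, no such distant piece meets that cell, and $\Sigma$ meets at most $8W$ cells. Conditionally on this, the cell of $y$ is the only retained cell meeting $\Sigma$ with probability at least $\theta(1-\theta)^{8W}\ge\theta/2$. This proves (2).

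A maximal $3C_2\rho$-separated subset of $S$ has at least $c\lambda(S)\rho^{-d}$ points. Their isolation events are disjoint, which gives (3). ∎

### C.2 Locating Many Pieces at Once

**Lemma C.2.** *For integers $s,J\ge1$, there is a matrix $\mathsf S$ with entries in $[-1,1]$, with $J$ columns and at most $Cs(1+\log J/\log\kappa)$ rows, such that $\|\mathsf Sv\|_\infty\ge\|v\|/(3\kappa)$ for every $2s$-sparse vector $v$.*

*Proof.* Take $q$ rows with independent uniform entries. Put $t=1/(3\kappa)$ and $s'=\min\{2s,J\}$. For a unit vector $v$, each coordinate of $\mathsf Sv$ has density at most $1/\sqrt2$ [Ba86]. Hence $\mathbb P(\|\mathsf Sv\|_\infty\le2t)\le\kappa^{-q}$.

The $s'$-sparse unit vectors have a $(t/\sqrt{s'})$-net, taken separately on each support, of size at most $(9\kappa J^2)^{s'}$. Moving to the net changes $\|\mathsf Sv\|_\infty$ by at most $t$. A union bound concludes once $\kappa^q>(9\kappa J^2)^{s'}$. ∎

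Call a set *tiny* if its width is at most $H\rho$.

**Lemma C.3 (Decoding).** *Let $P\le\kappa^\Gamma$, $R\ge1$, $\mu\ge\kappa^3\tau/\sqrt P$ and $\delta\in(0,1]$. Given $P$ windows $(A_j,Y_j)$, a randomized algorithm makes at most*
$$CP\big(1+n\log(2R)/\log\kappa\big)$$
*queries and returns points $z_1,\dots,z_P$, with the following guarantee. Suppose that:*

- *the traces $\Sigma_j$ lie in $\mathrm B(0,R)$;*
- *each $\Sigma_j$ is covered by $K_j$ tiny sets, with $\sum_jK_j\le HP$;*
- *each point of $M$ lies in at most $\kappa$ of the $A_j$.*

*Call $j$ clean if $\Sigma_j$ is tiny and $D(A_j)\ge\mu$. Then, with probability at least $0.9$, all but at most $P/\kappa$ of the clean indices satisfy $\Sigma_j\subseteq\mathrm B(z_j,\delta)$.*

*Proof.* **The algorithm.** Put $\eta=\delta/4$ and $b=\min\{n,\lceil\log\kappa\rceil\}$. Draw $L=\lceil C'n/b\rceil$ batches of $b$ independent standard Gaussian vectors, where $C'$ is a large absolute constant. For each vector $g$, clip $\langle g,y\rangle$ to $[-10R,10R]$ and quantize it on an independently shifted grid of mesh $\eta$. Each batch thus assigns to $y$ one of at most $(CR)^b$ cells.

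For a given batch, let $v_{j,\omega}$ be the mass of cell $\omega$ in window $j$. Take $\mathsf S$ from Lemma C.2, with $s=\lceil4000HP\rceil$ and columns indexed by the pairs $(j,\omega)$. For each row $i$, ask the query
$$x\mapsto\kappa^{-1}\sum_{j:\,x\in A_j}\mathsf S_{i,(j,\ \text{cell of }Y_j(x))},$$
clipped to $[-1,1]$. This clipping has no effect on $M$, so we learn $\mathsf Sv$ within $\kappa\tau$ in sup norm. Choose an $s$-sparse $\hat v$ consistent with the answers, if there is one. When $v$ is $s$-sparse,
$$\|\hat v-v\|\le6\kappa^2\tau.\tag{5}$$

For each $j$, select a cell maximizing $\hat v_{j,\omega}$, and report the midpoints of its $b$ intervals. After all batches, let $z_j$ be any point for which $\langle g,z_j\rangle$ is within $\eta$ of the reported value for at least $4/5$ of the vectors $g$. If there is none, put $z_j=0$.

A batch costs at most $CP(1+b\log(2R)/\log\kappa)$ queries. Multiplying by $L$ gives the stated bound.

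**Four likely events.** Each of the following has probability at least $0.99$, and none involves the oracle.

(a) For every $u\in\mathbb R^n$, more than $2/5$ of the vectors satisfy $|\langle g,u\rangle|\ge\|u\|/2$. Indeed, each does so with probability above $0.6$, and these events form a class of VC dimension $O(n)$. So the uniform law of large numbers [Ve18] applies.

(b) The matrix formed by all $Lb$ vectors has norm at most $2\sqrt{Lb}$. Then, for each $y\in\mathrm B(0,R)$, at most $1/20$ of the values $\langle g,y\rangle$ are clipped.

(c) The vector $v$ is $s$-sparse in all but $1/20$ of the batches. Indeed, its expected support size is at most $HP(1+H\rho/\eta)^b\le2HP$, and Markov's inequality applies twice.

(d) At most $P/(2\kappa)$ clean traces are split in more than $1/20$ of the batches. Indeed, a batch splits a tiny set with probability at most $bH\rho/\eta\le C\kappa^{-2}\log\kappa$, and Markov's inequality again applies twice.

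**The effect of the oracle.** Assume (a)–(d). By (5), in a batch where $v$ is $s$-sparse, the number of windows having an entry with error at least $\mu/2$ is at most
$$144\kappa^4\tau^2/\mu^2\le144P/\kappa^2.$$
So at most $2880P/\kappa^2\le P/(2\kappa)$ windows suffer such an error in a sparse batch more than $L/20$ times.

Let $j$ be a clean index outside these two exceptional sets, and let $y\in\Sigma_j$. In all but $3/20$ of the batches, window $j$ has a single nonzero entry, of size at least $\mu$, and we select it. By (b), at least $4/5$ of the reported values are then within $\eta$ of $\langle g,y\rangle$.

Hence a suitable $z_j$ exists, and $|\langle g,z_j-y\rangle|\le2\eta$ for at least $3/5$ of the vectors. By (a), $\|z_j-y\|\le4\eta$. ∎

### C.3 Zoom with Statistical Queries

*Proof of Theorem 4.2.* We describe one attempt on $P$ windows. Put
$$\kappa=\Big(\frac{\sqrt P\,m}{H\tau}\Big)^{1/(2d+3)},\qquad\mu=\frac{m\rho^d}H=\frac{\kappa^3\tau}{\sqrt P},\qquad\Gamma=4d+7,\qquad \eta=\delta/4.$$
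Since $\tau\le cm$, the number $\kappa$ is as large as we need, and $P\le\kappa^{\Gamma-1}$.

Make $C_3$ copies of each window, where $C_3$ is a constant chosen below. Restrict each copy to $A\cap Y^{-1}(Z)$, for an independent set $Z$ from Lemma C.1 with $K=H$. Apply Lemma C.3 to all the copies, with $R=1$, accuracy $\eta$, and a larger constant in place of $H$. Then apply Lemma B.1 to each original window, using the $C_3$ outputs of its copies as candidates. The attempt costs at most $C\,\mathsf q(P)$ queries, and every set it returns is correct.

The overlap of the copies is at most $C_3H\le\kappa$. By Lemma C.1(1) and Markov's inequality, with probability $0.99$ their traces are covered by $100C_3P$ tiny pieces in total. By (2), a copy whose set $Z$ isolates a point is clean.

Cover each original trace by a bounded number of balls of radius $\eta$ centred on it. By Lemma C.1(3), we can choose $C_3$ so that, with probability $0.99$, each of these balls contains a point isolated by some copy. With probability $0.9$, this holds for at least $0.9P$ windows.

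With probability $0.9$, decoding fails for at most $C_3P/\kappa\le0.1P$ clean copies. Altogether, with probability at least $3/4$, at least half of the windows have every point of their trace within $3\eta$ of a candidate. These windows are not rejected.

Repeat the attempt on the rejected windows until none is left. As $m/\tau$ is large, $\mathsf q$ is increasing on $[1,\infty)$, and $\mathsf q(x/2)\le\frac34\mathsf q(x)$ for $x\ge2$. The expected total cost is therefore at most $C\,\mathsf q(P)$. ∎

## D Seed Point Detection

*Proof of Theorem 4.3.* The pair $(M,\mathrm{vol}_M)$ is $(H,V)$-regular for a constant $H$. We use windows $(Z,\mathrm{id})$, with $Z$ from Lemma C.1, and decode them with accuracy $r_0^2/2$.

A decoded point $z$ is kept only if $\mathrm B(z,r_0^2)$ tests positive. So all outputs are seeds, and every correctly decoded point is kept.

**Case 1: $\tau\le V^{-2}$.** Take $K=V$ and $\kappa=(HV\tau)^{-1/(2d+3)}$. Then $V\le\kappa^{2d+4}$ and $\log\kappa\ge c\ell$. A set that isolates a point has mass at least $\rho^d/(HV)=\kappa^3\tau$.

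Test $\lceil V\rceil$ independent copies of $Z$. Decode the first one that tests positive, using Lemma C.3 with $P=1$.

By Lemma C.1, a copy meets $M$ with probability $\pi_1\le C\,\mathrm{vol}(M)/V$. It isolates a point with probability $\pi_2\ge c\,\mathrm{vol}(M)/V\ge c/V$. The probability that some copy meets $M$, and that the first such copy isolates a point, is therefore
$$\frac{\pi_2}{\pi_1}\big(1-(1-\pi_1)^{\lceil V\rceil}\big)\ge c.$$
That copy is then the one selected, and it is decoded correctly with probability $0.9$. The cost is at most $C(V+n\log(2R)/\ell)$.

**Case 2: $\tau>V^{-2}$.** Since $\tau\le c/V$, the number $V$ is large and $\ell\asymp\log V$.

We first shrink the bounding ball. By Lemma 2.1 and (1), estimating the mean of $D$ replaces a ball of radius $R'$ containing $M$ by one of radius $C\tau R'+CV$. After $\lceil2\log R/\ell\rceil$ steps the radius is at most $CV$. This costs $Cn(1+\log R/\ell)$ queries. We recentre and run both of the following procedures, each designed for one range of the unknown volume.

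*Procedure for $\mathrm{vol}(M)\ge T$.* Take $K=V$, $\kappa=V^\gamma$ and $P=\lceil\sqrt V\rceil$. Decode $P$ independent copies of $Z$ together, with $\mu=\rho^d/(HV)$. This value is allowed because $\kappa^{2d+3}=V^{1/4}\le\sqrt P$. The cost is at most $Cn\sqrt V$.

With probability $0.99$, the traces are covered by $100P$ pieces in total. A given piece meets more than $\kappa$ copies with probability at most $(2\theta P)^\kappa\le V^{-\kappa/2}$. A union bound over the pieces gives the overlap condition with probability $0.99$.

Fix a geodesic $1$-net of $M$ with at most $CV$ points. For a net point $y$, (1) and Lemma C.1(3) show that each copy isolates a point of $\mathrm B_M(y,T)$ with probability at least $cT/V=cV^{-\gamma/2}$. By Chernoff's inequality and a union bound, with probability $0.99$ each of these balls receives more than $PV^{-\gamma}=P/\kappa$ such copies. When decoding succeeds, each ball therefore yields a seed.

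*Procedure for $\mathrm{vol}(M)<T$.* By (1), a single seed suffices. Take $K=T$ and $\kappa=V^{\gamma^2}$, so that $\kappa^{2d+3}=V^{\gamma/4}$. Some piece $M\cap\mathrm B(y_i,\rho)$ has mass at least
$$1/W\ge c\kappa^{-2d}/T\ge\kappa^3\tau.$$
Draw $\lceil8/\theta\rceil\le CV^{1-\gamma/4}$ copies of $Z$, and decode each separately at cost $Cn$. With probability at least $1-1/e$, one of them isolates $y_i$. It is then decoded correctly with probability $0.9$.

Each procedure costs at most $CnV^{1-\gamma/4}\le CnV/\ell$ queries. ∎

## E Proofs for the Main Statistical Query Manifold Estimators

*Proof of Theorems 5.1 and 5.4.* In Theorem 3.1 we always have $m\ge1/(CN)$. So the zoom routines apply when $\tau\le c/N$.

**Deterministic algorithms.** In the fixed point model, take the seed $0$. Theorems 3.1 and 4.1 give $CnN$ queries.

In the bounding ball model, we use the binary search of [AK, Theorem E.1]. If $\tau V\le c(n\log2R)^{-d/2}$, it finds a point within $r_0^2$ of $M$ using $3n\log(6R/r_0^2)$ queries. Its proof uses no property of the density other than the lower bound. This adds $Cn\log 2R$ queries.

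**Randomized algorithms.** By (1), the fixed point model is contained in the bounding ball model with $R=CV$. It thus suffices to treat the latter. Run Theorem 4.3, and then the algorithm of Section 3 with the routine of Theorem 4.2. Condition on the favourable event of Theorem 4.3.

A refinement level has at most $C/m$ windows. Since $\sqrt m/\tau\ge\tau^{-1/2}$, its expected cost is at most $Cm^{-1}(1+n/\ell)$. These costs sum to at most $CN(1+n/\ell)$.

Consider now a propagation round with $P$ windows. If $\tau\le V^{-2}$ or $P\ge V^{\gamma/4}$, then $\log(\sqrt P\,m/\tau)\ge c\ell$. All such rounds together cost at most $CV(1+n/\ell)$. Other rounds occur only when $\tau>V^{-2}$, and there are then at most $CT$ of them. Together they cost at most
$$CnTV^{\gamma/4}=CnV^{1-\gamma/4}\le CnV/\ell.$$

Restart whenever no seed is found, or the cost exceeds a large constant times the claimed bound. Each trial finishes with probability at least $c$. Any output is correct, because Theorem 3.1 holds for every nonempty set of seeds. ∎

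## F Lower Bounds for Manifold Models

### F.1 Construction of the Hypotheses

We use bumps as in [AK, AL19]. Let $M_0$ be a $d$-sphere of volume $V/4$ passing through $0$, and let $D_0$ be its uniform distribution. Put $K_0=10^6$ and $h=C_1\varepsilon^{1/k}\le1/4$, where $C_1$ is large.

Choose $N'\ge\max\{2,cN\}$ points $p_j\in M_0$, at distance at least $3h$ from each other and from $0$. We require the caps $U_j=M_0\cap\mathrm B(p_j,h)$ to have total $D_0$-mass at most $1/4$. Let $U_0$ be the rest of the sphere.

Fix a smooth radial function $\chi$, equal to $1$ on $\mathrm B(0,1/2)$ and supported in $\mathrm B(0,1)$. For vectors $w_j\perp T_{p_j}M_0$ with $\|w_j\|\le3K_0\varepsilon$, put
$$\Phi_w(x)=x+\sum_j\chi\Big(\frac{x-p_j}h\Big)w_j,\qquad M_w=\Phi_w(M_0),\qquad D_w=(\Phi_w)_\#D_0.$$

The derivatives of $\Phi_w-\mathrm{id}$ up to order $k$ are at most $CC_1^{-k}$, and the radius of $M_0$ is large when $V$ is. Hence $M_w$ has reach at least $1$, by [Fe59, Theorem 4.19]. It satisfies the $\mathcal C^k$ bounds by the inverse function theorem. The Jacobian of $\Phi_w$ on $M_0$ lies in $[1/2,2]$. So $D_w$ belongs to the fixed point model, with density at most $8/V$.

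Within distance $h/4$ of $p_j+w_j$, the manifold $M_{w'}$ coincides with $M_0+w_j'$. Since $w_j-w_j'$ is normal and shorter than $h/4$,
$$\mathrm{d_H}(M_w,M_{w'})\ge\max_j\|w_j-w_j'\|.\tag{6}$$

### F.2 Informational Lower Bound

*Proof of Theorem 5.2.* Let $w$ have a single nonzero entry $w_1$, of norm $3\varepsilon$. For any query $r$,
$$|\mathbb E_{D_w}r-\mathbb E_{D_0}r|\le2D_0(U_1)\le C/N\le\tau.$$
The oracle can thus answer according to $D_0$ in both cases. By (6), no output is within $\varepsilon$ of both supports. ∎

### F.3 Computational Lower Bounds

*Proof of Theorem 5.3.* We bound the two terms separately.

**The term $nN/\ell$.** An oracle that rounds to the nearest multiple of $\tau$ has at most $\tau^{-3}$ possible answers. Once its coins are fixed, an algorithm making $q$ queries therefore has at most $\tau^{-3q}$ outputs. If the model contains $\mathcal N$ supports that are $3\varepsilon$-separated, averaging over them gives
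$$q\ge\frac{\log(\mathcal N/2)}{3\ell}.\tag{7}$$
Each normal ball of radius $6\varepsilon$ contains $2^{n-d}$ vectors that are $3\varepsilon$-separated. By (6), we may take $\mathcal N=2^{(n-d)N'}$. Finally, $n-d\ge n/(d+1)$.

**The term $N$.** We show that $q=\lfloor N'/2\rfloor$ queries do not suffice, for any $\tau>0$.

*The random instance.* Fix unit normals $e_j$. Draw $s$ uniformly from $\{1,\dots,K_0\}^{N'}$ and put $w_j=3\varepsilon s_je_j$. By (6), an estimate with precision $\varepsilon$ determines $s$.

Draw $a$ uniformly from $[1,2]^{N'}$. Multiply $D_0$ by $a_j$ on $U_j$, and by the constant in $[1/2,1]$ on $U_0$ that restores total mass one. Let $D$ be the image of this measure under $\Phi_w$. Its density lies in $[1/V,16/V]$. If $\bar r$ denotes the average of a query $r$ over $U_0$, then
$$\mathbb E_Dr=\bar r+\sum_ja_j\beta_{j,s_j}(r),\qquad\beta_{j,s_j}(r)=\int_{U_j}(r\circ\Phi_w-\bar r)\,dD_0.$$
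The oracle adds $\tau\xi_i$ to the $i$-th expectation, where $\xi$ is uniform on $[0,1]^q$.

Fix the coins of the algorithm. Let $y_i$ be the $i$-th answer minus the known number $\bar r_i$. Form the matrix $\mathsf A(y)$ whose columns are the $K_0N'$ vectors $(\beta_{j,t}(r_i))_{i\le q}$ and the $q$ columns of $\tau\,\mathrm{Id}_q$. Its $i$-th row depends only on $y_1,\dots,y_{i-1}$.

Let $\mathsf A_s$ be the submatrix formed by the columns $(j,s_j)$ and the last $q$ columns. Given $s$, the transcript $y$ has density
$$p_s(y)=\tau^{-q}\,\mathrm{Leb}\big\{a\in[1,2]^{N'}:\ y=\mathsf A_s(y)(a,\xi)\text{ for some }\xi\in[0,1]^q\big\}.$$
The probability of identifying $s$ is at most $K_0^{-N'}\int\max_sp_s(y)\,dy$.

*Compressing a transcript.* Fix $y$ and $s$ with $p_s(y)>0$, and freeze $\mathsf A=\mathsf A(y)$. The linear program
$$\text{minimize }\|z\|_1\quad\text{subject to}\quad z\ge0,\ \mathsf A_sz=y$$
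has full row rank and value at most $2N'+q\le3N'$. An optimal basic solution gives a set $I$ of $q$ columns such that $\mathsf A_I$ is invertible and $\|\mathsf A_I^{-1}y\|_1\le3N'$.

The affine space $\{z:\mathsf A_sz=y\}$ can be parametrized either by $a$ or by the coordinates outside $I$. The change from the first to the second has Jacobian $|\det\mathsf A_I|/\tau^q$. Each coordinate of $(a,\xi)$ ranges over an interval of length one, so $p_s(y)\le1/|\det\mathsf A_I|$.

With $\varphi(z)=2^{-q}e^{-\|z\|_1}$ the Laplace density on $\mathbb R^q$, this gives
$$p_s(y)\le2^qe^{3N'}\,\tilde p_I(y),\qquad\tilde p_I(y):=\frac{\varphi(\mathsf A_I(y)^{-1}y)}{|\det\mathsf A_I(y)|}.\tag{8}$$
We set $\tilde p_I(y)=0$ when $\mathsf A_I(y)$ is singular.

*Integrating.* We claim that $\int\tilde p_I\le1$ for each fixed $I$. Let $g_\sigma$ be the centred Gaussian density on $\mathbb R^q$ with covariance $\sigma^2\,\mathrm{Id}$, and put
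$$u_\sigma(y)=\int\varphi(z)\,g_\sigma\big(y-\mathsf A_I(y)z\big)\,dz.$$
Row $i$ depends only on earlier coordinates. Integrating $y_q,\dots,y_1$ in this order therefore gives $\int u_\sigma=1$. As $\sigma\to0$, we have $u_\sigma(y)\to\tilde p_I(y)$ wherever $\mathsf A_I(y)$ is invertible. Fatou's lemma proves the claim.

There are at most $\binom{K_0N'+q}q\le(4eK_0)^{N'/2}$ sets $I$. By (8), the probability of success is at most
$$K_0^{-N'}\,2^{N'/2}e^{3N'}(4eK_0)^{N'/2}=(8e^7/K_0)^{N'/2}\le10^{-N'}.$$
Averaging over the coins, we find a fixed triple $(s,a,\xi)$ on which the algorithm succeeds with probability at most $10^{-N'}$. This triple defines a distribution in the model and a valid oracle. ∎

*Proof of Theorem 5.5.* When $R\ge CV^{1/d}$, all the manifolds above lie in $\mathrm B(0,R/2)$, so the previous proofs apply. In addition, translate $M_0$ by the points of a maximal $3\varepsilon$-separated subset of $\mathrm B(0,R/2)$. This gives at least $(R/6\varepsilon)^n$ supports in $\mathrm B(0,R)$ that are $3\varepsilon$-separated. Then (7) yields $q\ge c\,n\log R/\ell$. ∎
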